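\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Rooks, arrangements, and chromatic roots]{Rooks, truncated affine arrangements, and chromatic roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tewari expressed the characteristic polynomials of the extended Linial arrangements as factorial polynomials of boards, and asked whether this can be done for all truncated affine arrangements. We prove that every monic integer polynomial has a translate that is the factorial polynomial of a board. In each degree, the least such translation is the one dictated by the Heilmann--Lieb theorem, up to an error linear in the diameter of the set of roots. It follows that the truncated affine arrangement with parameters $(a,a+d)$ has a board precisely when $a$ reaches a threshold, which we determine asymptotically as $d\to\infty$. We also count regions and bounded regions, on both sides of the threshold, by constrained rook placements and by trees. Finally, we deduce the $\alpha+n$ conjecture: every algebraic integer has an integer translate that is a chromatic root.
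\end{abstract}

\maketitle

\section{Introduction}
This article asks which polynomials count rook placements, and applies the answer to hyperplane arrangements and to graphs. Our starting point is a theorem of Tewari \cite{Tewari}. If $\chi$ is the characteristic polynomial of an extended Linial arrangement of rank $n-1$, then $(-1)^{n-1}\chi(1-t)$ is the factorial polynomial of a skew Ferrers board. As a result, the regions and the bounded regions are counted by rook placements and by local search trees. Tewari asked whether these results extend to all truncated affine arrangements, and to their subarrangements \cite[Section 6]{Tewari}.

The tree side of this question has advanced considerably. Bernardi \cite{Bernardi} put the regions of every transitive deformation of the braid arrangement in bijection with trees. Deshpande--Menon \cite{DM} interpreted coefficients of characteristic polynomials by a statistic on trees, and Fl\'orez--Forge \cite{FF} counted the bounded regions of truncated affine arrangements by colored trees. These results do not produce boards, which are our main concern.

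We need a little notation. A \emph{board with $m$ rows} is a finite subset $B$ of $[m]\times\Z_{>0}$, where $[m]=\{1,\dots,m\}$. Rows may be empty. If $r_k(B)$ counts the placements of $k$ nonattacking rooks on $B$, then the \emph{factorial polynomial} of $B$ is
\[
R(x,B)=\sum_{k=0}^m r_k(B)\,(x)_{m-k},\qquad (x)_j=x(x-1)\cdots(x-j+1).
\]
Let $P\mapsto\widehat P$ be the linear map sending $(x)_j$ to $y^j$. By the Heilmann--Lieb theorem, this map sends every factorial polynomial to a polynomial whose roots are real and nonpositive. For a monic polynomial $P\in\Z[x]$, let $s_0(P)$ be the least integer $s$ such that $\widehat{P(x+s)}$ has only real nonpositive roots, and let $\rho(P)$ be the diameter of the set of complex roots of $P$. Our main theorem says that the Heilmann--Lieb condition is nearly the only obstruction.

\begin{theorem}\label{thm:main}
For each $m\ge1$ there is a constant $C_m$ with the following property. If $P\in\Z[x]$ is monic of degree $m$, then $P(x+s)$ is the factorial polynomial of a board with $m$ rows for every integer
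\[
s\ \ge\ s_0(P)+C_m\bigl(1+\rho(P)\bigr),
\]
and for no integer $s<s_0(P)$. Moreover,
\[
s_0(P)\le\Bigl\lceil\max_{P(\alpha)=0}\bigl(\re\alpha+(\im\alpha)^2\bigr)\Bigr\rceil .
\]
\end{theorem}

In particular, for \emph{every} hyperplane arrangement $\A$ in $\R^m$ and every large integer $s$, there is a board $B$ with $R(t,B)=(-1)^m\chi_\A(1-s-t)$. The theorem gives the size of the smallest board up to a factor depending only on $m$ (Corollary \ref{cor:size}). The linear error term is needed already for $m=2$ (Example \ref{ex:linear}).

We say that $B$ \emph{represents} an essential arrangement $\A$ in $\R^m$ if no translation is required, that is, if $R(t,B)=(-1)^m\chi_\A(1-t)$. In that case the bounded regions of $\A$ are equinumerous with the placements of $m$ rooks on $B$. So are the regions, once two full columns are added to $B$. The truncated affine arrangement $\A^{a,b}_{n-1}$ consists of the hyperplanes $x_i-x_j=u$ with $1\le i<j\le n$ and $u$ an integer, $-a<u<b$. Boards for $|b-a|\le2$ are given in \cite{Tewari}. Our second result treats the whole class. Throughout, $D$ denotes differentiation.

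\begin{theorem}\label{thm:trunc}
Let $n\ge3$ and $d\ge2$. There is an integer $a_0(n,d)\ge0$ such that, for $a\ge0$, the arrangement $\A^{a,a+d}_{n-1}$ is represented by a board if and only if $a\ge a_0(n,d)$. This threshold has the following properties.
\begin{enumerate}
\item $a_0(n,d)\ge \dfrac{d^2}{12}-\dfrac d2+\dfrac2n$.
\item For fixed $n$ we have $a_0(n,d)\sim g_nd^2/n$ as $d\to\infty$. Here $g_n$ is the infimum of the real numbers $g$ for which
\[
e^{-gD^2/2}\Bigl(\frac{\sinh(D/2)}{D/2}\Bigr)^{n}z^{n-1}
\]
has only real roots.
\end{enumerate}
\end{theorem}

Thus Tewari's identity extends to every difference $d$ once $a$ is large, and for $a=0$ it fails for all $d\ge6$ and $n\ge 3$. Similar conclusions about large parameters hold for many subarrangements and for other root systems (Corollary \ref{cor:families}). If one lets the rooks obey a simple additional rule, the threshold disappears. Theorem \ref{thm:trees} gives such a model, and a tree model, for all $a\ge0$ and $d\ge2$. Its case $d=2$ consists of Tewari's boards and trees.

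Tewari also realized the characteristic polynomials of extended Linial arrangements as factors of chromatic polynomials. Our third result does this for all polynomials.

\begin{theorem}\label{thm:chrom}
Let $P\in\Z[x]$ be monic. For every sufficiently large integer $n$ there are an integer $N$ and a graph, the complement of a bipartite graph, whose chromatic polynomial is $(x)_N\,P(x-n)$. Hence for every algebraic integer $\alpha$, the number $\alpha+n$ is a chromatic root for all large $n$.
\end{theorem}

The last assertion is the \emph{$\alpha+n$ conjecture}, posed at the Isaac Newton Institute in 2008 and recorded by Cameron--Morgan \cite{CM}. It was proved for quadratic integers in \cite{CM} and for cubic integers by Bohn \cite{Bohn}. To our knowledge it was open in every higher degree. Both papers suggest that complements of bipartite graphs might settle the general case.

The article is organized as follows. Section \ref{sec:hyp} collects facts about arrangements. In Section \ref{sec:rooks} we prove Theorems \ref{thm:main} and \ref{thm:trunc}. The method is to solve the problem with real column multiplicities, and then to round these to integers without changing the polynomial. Section \ref{sec:trees} is devoted to trees and Section \ref{sec:chrom} to chromatic polynomials. Section \ref{sec:final} lists what remains open.

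\section{Hyperplane arrangements}\label{sec:hyp}
For an essential arrangement $\A$ in a real vector space of dimension $m$, with characteristic polynomial $\chi_\A$, put
\[
P_\A(t)=(-1)^m\chi_\A(1-t).
\]
This is a monic integer polynomial of degree $m$. By Zaslavsky's theorem \cite{Zas}, the number of regions is $r(\A)=P_\A(2)$ and the number of bounded regions is $b(\A)=P_\A(0)$.

Deformations of the braid arrangement are considered in the subspace $x_1+\dots+x_n=0$ of $\R^n$, so that $m=n-1$. Write $P^{a,b}$ for $P_\A$ when $\A=\A^{a,b}_{n-1}$. Exchanging $a$ and $b$ gives an isomorphic arrangement. For $a\ge0$ and $d=b-a\ge2$, the formula of Postnikov--Stanley \cite[Section 9]{PS} reads
\begin{equation}\label{eq:PS}
P^{a,b}(t)=\frac1{d^n}\sum_{0\le j_1,\dots,j_n<d}(t-1+an+j_1+\dots+j_n)^{n-1}.
\end{equation}
In particular $P^{a,a+d}(t)=P^{0,d}(t+an)$.

A translation property of this kind holds more generally. For each ordered pair $i\ne j$ in $[n]$, fix an arbitrary finite set $U_{ij}$ of positive integers. For $k\ge0$, let $\A_k$ consist of the hyperplanes
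\begin{equation}\label{eq:Ak}
x_i-x_j=u,\qquad i\ne j,\quad u\in\{0,1,\dots,k\}\cup(k+U_{ij}).
\end{equation}
The next lemma is a standard application of the finite field method of Athanasiadis \cite{Ath}. Related identities appear in \cite{CLW}.

\begin{lemma}\label{lem:shift}
If no element of any $U_{ij}$ exceeds $k$, then $P_{\A_{k+1}}(t)=P_{\A_k}(t+n)$.
\end{lemma}

\begin{proof}
For a large prime $q$, the value $\chi_{\A_k}(q)$ counts the points of $(\Z/q\Z)^n$, modulo diagonal translation, that lie on none of the hyperplanes \cite{Ath}. Such a point is a cyclic ordering of $[n]$ together with $n$ gaps summing to $q$. The gap from $j$ to its successor $i$ must be $k+u$ with $u\ge1$ and $u\notin U_{ij}$. There are no further conditions, since two or more gaps add up to at least $2k+2$. Hence $\chi_{\A_k}(q)=N(q-kn)$ for a function $N$ independent of $k$. The generating function of $N$ is a polynomial divided by $(1-z)^n$, so $N$ agrees with a polynomial at large arguments. The lemma follows.
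\end{proof}

\section{Rook placements}\label{sec:rooks}
Theorem \ref{thm:main} is trivial for $m=1$, so we assume $m\ge2$. In this section all implied constants depend only on $m$.

Adding a full column to a board replaces $R(x,B)$ by $R(x+1,B)$. Consequently, if $P(x+s)$ is a factorial polynomial, then so is $P(x+s+1)$. Vandermonde's identity for falling factorials gives
\begin{equation}\label{eq:hatshift}
\widehat{P(x+s)}=(1+D)^s\widehat P\qquad(s\in\R).
\end{equation}
We use two classical results on real roots.

\begin{theorem}[Heilmann--Lieb \cite{HL}, Nijenhuis \cite{Nij}]\label{thm:HL}
For a board $B$ with $m$ rows, all roots of $\widehat{R(x,B)}=\sum_kr_k(B)y^{m-k}$ are real and nonpositive.
\end{theorem}

\begin{theorem}[Walsh \cite{Walsh}; see also \cite{MSS}]\label{thm:walsh}
Let $\varphi$ be a real power series with $\varphi(0)=1$, and let $Q$ be monic of degree $m$. Suppose that all roots of $\varphi(D)y^m$ lie in a closed real interval $I$, and that all roots of $Q$ lie in a closed real interval $J$. Then all roots of $\varphi(D)Q$ lie in $I+J$.
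\end{theorem}

For instance, $1+D$ preserves the property of having only real nonpositive roots. Also, for $\varepsilon>0$ the polynomial $e^{-\varepsilon D^2}y^m$ is a rescaled Hermite polynomial, with $m$ distinct real roots. So $e^{-\varepsilon D^2}$ preserves real-rootedness.

\subsection{Arrays}
An \emph{array} is a family $v=(v_A)$ of real numbers indexed by the nonempty subsets $A$ of $[m]$. Its \emph{column multiplicities} are the numbers
\[
c_T(v)=\sum_{A\supseteq T}(-1)^{|A\setminus T|}v_A\quad(T\ne\emptyset),\qquad\text{so that}\quad v_A=\sum_{T\supseteq A}c_T(v).
\]
A board gives an array, in which $v_A$ is the number of columns having a cell in every row of $A$. Then $c_T(v)$ is the number of columns whose set of rows is exactly $T$. Hence an array comes from a board if and only if all the $c_T(v)$ are nonnegative integers.

Put $\mu_k=(-1)^{k-1}(k-1)!$. For an array $v$ and $U\subseteq[m]$, define
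\begin{equation}\label{eq:GJW}
R_U=R_U(x;v)=\sum_{\sigma}\prod_{A\in\sigma}\mu_{|A|}\,(x+v_A),
\end{equation}
where $\sigma$ runs over the set partitions of $U$, and $R_\emptyset=1$. The polynomial $R_U$ is monic of degree $|U|$ and involves only the $v_A$ with $A\subseteq U$. Goldman--Joichi--White \cite{GJW5} proved that $R_{[m]}(x;v)=R(x,B)$ when $v$ comes from $B$.

We abbreviate $U\cup\{i\}$ to $U\cup i$. Sorting the partitions by the block containing $i$ gives, for $i\notin U$,
\begin{equation}\label{eq:expand}
R_{U\cup i}=\sum_{C\subseteq U}\mu_{|C|+1}\,(x+v_{C\cup i})\,R_{U\setminus C}.
\end{equation}
When two such expansions are subtracted, the factors $x$ cancel. For $i,j\notin U$ we get
\begin{equation}\label{eq:exchange}
R_{U\cup j}-R_{U\cup i}=\sum_{C\subseteq U}\mu_{|C|+1}\,(v_{C\cup j}-v_{C\cup i})\,R_{U\setminus C}.
\end{equation}
The coefficients here do not depend on the size of $v$. They are controlled by its \emph{asymmetry}
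\[
\delta(v)=\max\{|v_A-v_{A'}|:|A|=|A'|\}.
\]

\subsection{Rounding}
The following proposition is the heart of the article.

\begin{proposition}\label{prop:round}
Let $v$ be an array with $R_{[m]}(x;v)\in\Z[x]$. Then there is an array $v'$ of integers such that $R_{[m]}(x;v')=R_{[m]}(x;v)$ and $|v'_A-v_A|=O(1+\delta(v))$ for all $A$.
\end{proposition}

\begin{proof}
Let $W=[m-1]$ and $M=(m-1)!$. For a real vector $w=(w_U)_{U\subseteq W}$, put
\[
\Theta(w)=\sum_{U\subseteq W}\mu_{m-|U|}\,w_U\,R_U .
\]
The linear map $\Theta$ depends only on the entries $v_A$ with $A\subseteq W$. The remaining entries of $v$ form the vector $w^*$ given by $w^*_U=v_{[m]\setminus U}$. By \eqref{eq:expand} with $i=m$,
\begin{equation}\label{eq:linear}
R_{[m]}=x\sum_{U\subseteq W}\mu_{m-|U|}R_U+\Theta(w^*).
\end{equation}

\smallskip\noindent\emph{Step 1: the first $m-1$ rows.}
We treat the nonempty sets $A\subseteq W$ one at a time. Change $v_A$ by an amount $\varepsilon$, with $|\varepsilon|\le M$, so that it becomes an integer congruent to $\min A$ modulo $M$. By \eqref{eq:GJW}, this adds $\varepsilon\mu_{|A|}R_{[m]\setminus A}$ to $R_{[m]}$, and $R_{[m]\setminus A}$ does not involve $v_A$.

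Apply \eqref{eq:exchange} to the updated array, with $U=W\setminus A$, $j=m$ and any $i\in A$. It expresses $R_{[m]\setminus A}$ as a linear combination of polynomials $R_{U'}$ with $U'\subseteq W$, and the coefficients are $O(1+\delta(v))$. By \eqref{eq:linear}, we can therefore restore $R_{[m]}$ by changing the entries of $w^*$ by $O(1+\delta(v))$. This does not disturb any entry indexed by a subset of $W$.

There are fewer than $2^m$ such moves, and each multiplies $1+\delta(v)$ by a bounded factor. So we may assume from now on that
\[
v_A\in\Z\quad\text{and}\quad v_A\equiv\min A\pmod M\qquad(\emptyset\ne A\subseteq W).
\]
These entries stay fixed. It remains to round $w^*$ without changing $\Theta(w^*)$.

\smallskip\noindent\emph{Step 2: an integer solution exists.}
Let $\Lambda$ be the group of integer polynomials of degree less than $m$, and let $\Lambda'\subseteq\Lambda$ be the image under $\Theta$ of the integer vectors. We claim that $\Lambda'=\Lambda$.

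Each $\mu_{m-|U|}$ divides $M$, and the polynomials $R_\emptyset,R_{[1]},\dots,R_{[m-1]}$ form a basis of $\Lambda$. Hence $M\Lambda\subseteq\Lambda'$. Since $\mu_1=1$ and $\mu_2=-1$, the group $\Lambda'$ also contains $R_W$ and every $R_{W\setminus i}$.

Modulo $M$, these polynomials may be computed from the array $(\min A)$. That array comes from the staircase board whose $i$th row occupies columns $1,\dots,i$. Placing rooks from the shortest row to the longest shows that the rows $u_1<\dots<u_k$ of the staircase have factorial polynomial $\prod_j(x+u_j-j+1)$. With $z=x+1$, we obtain
\[
R_W\equiv z^{m-1},\qquad R_{W\setminus i}\equiv z^{i-1}(z+1)^{m-1-i}\pmod{M}\qquad(i\in W).
\]
The terms of lowest degree on the right are $1,z,\dots,z^{m-1}$, so the right-hand sides form a basis of $\Lambda$. This proves the claim.

By \eqref{eq:linear} we have $\Theta(w^*)\in\Lambda$. Thus there is an integer vector $w^0$ with $\Theta(w^0)=\Theta(w^*)$.

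\smallskip\noindent\emph{Step 3: an integer solution exists nearby.}
Let $U\subseteq W$, and let $i,j$ be distinct elements of $W\setminus U$. Multiplying \eqref{eq:exchange} by $M$ yields an integer vector in the kernel of $\Theta$, with entries $O(1+\delta(v))$. Its entries at $U\cup i$ and $U\cup j$ are nonzero and opposite, and all its other nonzero entries are indexed by subsets of $U$. Call these vectors $\xi_1,\dots,\xi_L$, where $L\le m^22^m$.

We claim that they span the kernel of $\Theta$ over $\R$. Any two $k$-subsets of $W$ are linked by a sequence of exchanges of one element. So, by subtracting multiples of the $\xi_l$ from a vector, we can clear its entries at all $k$-subsets other than $[k]$ without affecting larger subsets. Doing this for $k=m-1,\dots,1$ leaves a vector supported on $\emptyset,[1],\dots,[m-1]$. The map $\Theta$ is injective on such vectors, because the polynomials $R_{[k]}$ have distinct degrees. The claim follows.

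Now write $w^*-w^0=\sum_l\theta_l\xi_l$ with real $\theta_l$, and set $w'=w^0+\sum_l\lfloor\theta_l\rfloor\xi_l$. Then $w'$ is an integer vector, $\Theta(w')=\Theta(w^*)$, and the entries of $w'-w^*$ are $O(1+\delta(v))$. Replacing $w^*$ by $w'$ gives the required array.
\end{proof}

\subsection{A converse to the Heilmann--Lieb theorem}
To apply Proposition \ref{prop:round}, we need an array whose column multiplicities are all much larger than its asymmetry.

\begin{theorem}\label{thm:converse}
There is a constant $C'_m$ with the following property. Let $Q\in\Z[y]$ be monic of degree $m$, with all its roots in an interval of length $\Delta$ contained in $(-\infty,0]$. Then for every integer $K\ge C'_m(1+\Delta)$ there is a board $B$ with $m$ rows such that
\[
\sum_kr_k(B)y^{m-k}=(1+D)^KQ(y).
\]
\end{theorem}

\begin{proof}
Let $\varphi_K(t)=(1+t)^K(1+t/2)^{-K}$ and $h_K(y)=\varphi_K(D)y^m$. Since
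\[
\log\varphi_K(t)=K\Bigl(\frac t2-\frac{3t^2}8+\cdots\Bigr),
\]
we have, coefficient by coefficient,
\[
K^{-m/2}\,h_K\bigl(\sqrt K\,z-K/2\bigr)\longrightarrow e^{-3D^2/8}z^m\qquad(K\to\infty).
\]
The limit has $m$ distinct real roots. So for all $K$ beyond a bound depending only on $m$, the roots of $h_K$ are real and equal to $-K/2+O(\sqrt K)$. By Theorem \ref{thm:walsh}, after increasing this bound if necessary,
\[
\varphi_K(D)Q=\prod_{i=1}^m(y+\beta_i),\qquad\beta_i\ge0,\quad|\beta_i-\beta_j|\le\Delta+O(\sqrt K).
\]
Define an array by
\[
v_{\{i\}}=K/2+\beta_i,\qquad v_A=2^{-|A|}K\quad(|A|\ge2).
\]
Its column multiplicities are $c_{\{i\}}(v)=2^{-m}K+\beta_i$, and $c_T(v)=2^{-m}K$ for $|T|\ge2$. Its asymmetry is at most $\Delta+O(\sqrt K)$.

We now compute $R_{[m]}$. In \eqref{eq:GJW}, collect the terms according to the set $J$ of singleton blocks $\{i\}$ from which the summand $\beta_i$ is taken. This gives
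\[
R_{[m]}=\sum_{J\subseteq[m]}S_{m-|J|}(x)\prod_{i\in J}\beta_i,
\]
where, by the exponential formula,
\[
\sum_{k\ge0}S_k(x)\frac{t^k}{k!}=\exp\sum_{j\ge1}\mu_j\,(x+2^{-j}K)\frac{t^j}{j!}=(1+t)^x(1+t/2)^K.
\]
The map $P\mapsto\widehat P$ sends $(1+t)^x$ to $e^{yt}$, so $\widehat{S_k}=(1+D/2)^Ky^k$. Therefore
\[
\widehat{R_{[m]}}=(1+D/2)^K\prod_{i=1}^m(y+\beta_i)=(1+D)^KQ.
\]
In particular $R_{[m]}\in\Z[x]$. Proposition \ref{prop:round} now provides an integer array $v'$ with the same polynomial $R_{[m]}$, and with
\[
c_T(v')\ge2^{-m}K-O\bigl(1+\Delta+\sqrt K\bigr)\qquad\text{for all }T\ne\emptyset.
\]
If $C'_m$ is large enough, the right-hand side is nonnegative. Then $v'$ comes from a board.
\end{proof}

\subsection{The least translation}
Two lemmas compare the roots of $P$ with those of $\widehat P$.

\begin{lemma}\label{lem:parabola}
If every root $\alpha$ of a monic polynomial $P\in\R[x]$ satisfies $\re\alpha+(\im\alpha)^2\le0$, then $\widehat P$ has only real nonpositive roots.
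\end{lemma}

\begin{proof}
Recall that $(\gamma_k)_{k\ge0}$ is a \emph{multiplier sequence} if the linear map $y^k\mapsto\gamma_ky^k$ sends real-rooted polynomials to real-rooted polynomials or to zero. Termwise products of multiplier sequences are clearly multiplier sequences. P\'olya--Schur \cite{PoSch} proved that a nonzero sequence of nonnegative numbers is a multiplier sequence if and only if $\sum_k\gamma_ky^k/k!$ is a locally uniform limit of polynomials with only real nonpositive roots.

Now $\sum_kP(k)y^k/k!=e^y\widehat P(y)$. So, among monic $P$ that are nonnegative on $[0,\infty)$, the conclusion of the lemma holds exactly when $(P(k))_{k\ge0}$ is a multiplier sequence. It is therefore enough to treat the irreducible real factors of $P$. These have the form $x+\beta$ with $\beta\ge0$, or $(x+\beta)^2+\eta^2$ with $\beta\ge\eta^2$. Their images are $y+\beta$ and $y^2+(2\beta+1)y+\beta^2+\eta^2$. The latter has nonnegative coefficients and discriminant $4(\beta-\eta^2)+1>0$.
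\end{proof}

\begin{lemma}\label{lem:moments}
If $P=\prod_{i=1}^m(x-\alpha_i)$ and $\widehat P=\prod_{i=1}^m(y+\lambda_i)$, then
\begin{align}
\sum_i\lambda_i&=\binom m2-\sum_i\alpha_i,\label{eq:first}\\
\sum_{i<j}(\lambda_i-\lambda_j)^2&=\sum_{i<j}(\alpha_i-\alpha_j)^2+m(m-1)\sum_i\lambda_i-\frac{m^2(m^2-1)}{12}.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Let $e_k$ denote the elementary symmetric polynomials. Comparing coefficients in $P=\sum_ke_k(\lambda)(x)_{m-k}$ gives \eqref{eq:first}, and also
\[
e_2(\alpha)=e_2(\lambda)-\binom{m-1}2e_1(\lambda)+e_2(0,1,\dots,m-1).
\]
To get \eqref{eq:second}, apply the identity $\sum_{i<j}(u_i-u_j)^2=(m-1)e_1(u)^2-2me_2(u)$ to $\alpha$, to $\lambda$, and to $(0,1,\dots,m-1)$. In the last case the value is $m^2(m^2-1)/12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bar\alpha$ be the mean of the roots of $P$, and write $\rho=\rho(P)$. By Lemma \ref{lem:parabola}, the polynomial $\widehat{P(x+s)}$ has only real nonpositive roots whenever $s\ge\max(\re\alpha+(\im\alpha)^2)$. By \eqref{eq:first}, this fails when $s$ is very negative. So $s_0=s_0(P)$ exists and obeys the stated bound. By Theorem \ref{thm:HL}, no $s<s_0$ gives a factorial polynomial.

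Write $Q=\widehat{P(x+s_0)}=\prod_i(y+\lambda_i)$. We have $s_0-\bar\alpha\le1+\rho+\rho^2$, so \eqref{eq:first} gives
\[
\sum_i\lambda_i=m(s_0-\bar\alpha)+\binom m2=O(1+\rho^2).
\]
By \eqref{eq:second}, the real numbers $\lambda_i$ lie in an interval of length $O(1+\rho)$. Now apply Theorem \ref{thm:converse} with $K=s-s_0$, and use \eqref{eq:hatshift}.
\end{proof}

\begin{corollary}\label{cor:size}
Let $P\in\Z[x]$ be monic of degree $m$, and let $\eta$ be the largest imaginary part of a root. Let $\ell$ be the least number of cells in a board with $m$ rows whose factorial polynomial is an integer translate of $P$. Then $(1+\ell)/(1+\rho(P)+\eta^2)$ lies between two positive constants that depend only on $m$.
\end{corollary}

\begin{proof}
By \eqref{eq:first}, a board with factorial polynomial $P(x+s)$ has $m(s-\bar\alpha)+\binom m2$ cells. So the upper bound follows from Theorem \ref{thm:main}.

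For the lower bound, let $v$ be the array of a board $B$ with $\ell$ cells, so that $0\le v_A\le\ell$. Let $z$ be a root of $R(x,B)$, put $L=\min_i|z+v_{\{i\}}|$, and suppose that $L\ge1$. Evaluate \eqref{eq:GJW} at $z$ and divide by $\prod_i(z+v_{\{i\}})$. The partition into singletons contributes $1$. Every other partition contributes a nonempty product of factors, one for each block of size at least two, and each factor is $O((L+\ell)/L^2)$. The sum vanishes, so $L^2=O(L+\ell)$. Thus every root is within $O(\sqrt{1+\ell})$ of the interval $[-\ell,0]$. This gives $\rho(P)+\eta^2=O(1+\ell)$.
\end{proof}

\begin{example}\label{ex:linear}
Let $P=x^2+(2r-1)x+r$ with $r\ge3$. Then $\widehat P=y^2+2ry+r$, so $s_0(P)\le0$, and $\rho(P)<2r$. Suppose that $P(x+K)$ is a factorial polynomial with $0\le K<r$. The two rows have lengths $K+j$ and $2r+K-j$ for some $j\le r$. Comparing constant terms shows that they share $j(2r-j)-r+K$ columns. This number is negative if $j\le0$, and it exceeds $K+j$ if $1\le j\le r$. So no such board exists, and the translation must exceed $s_0(P)+\rho(P)/2$.
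\end{example}

\subsection{Boards for deformations of Coxeter arrangements}
We return to arrangements, with $m=n-1$.

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
Write $P_d=P^{0,d}$, and let $s(P_d)$ be the least integer $s$ for which $P_d(x+s)$ is a factorial polynomial. It exists by Theorem \ref{thm:main}. Since $P^{a,a+d}(x)=P_d(x+an)$, the threshold exists and equals $\max(0,\lceil s(P_d)/n\rceil)$.

Let $X$ be a sum of $n$ independent random variables, each uniform on $\{0,\dots,d-1\}$, minus the mean of this sum. Put
\[
F_d(x)=\mathbb E\,(x+X)^m,\qquad\tau=\frac{n(d-1)}2-1.
\]
Then \eqref{eq:PS} says that $P_d(x)=F_d(x+\tau)$. The variance of $X$ is $\sigma^2=n(d^2-1)/12$.

(1) The roots $\alpha_i$ of $P^{a,a+d}$ have mean $-(\tau+an)$ and satisfy $\sum_{i<j}(\alpha_i-\alpha_j)^2=-m^2(m-1)\sigma^2$. If a board exists, then the left-hand side of \eqref{eq:second} is nonnegative, by Theorem \ref{thm:HL}. Dividing by $m^2(m-1)$ and using \eqref{eq:first}, we find
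\[
-\sigma^2+\tau+an+\frac{m-1}2-\frac{m+1}{12}\ge0.
\]
This simplifies to $an+nd/2-2\ge nd^2/12$, as required.

(2) Let $H_g(z)$ be the polynomial in the statement. As $d\to\infty$, the variable $X/d$ converges in all moments to a sum of $n$ independent uniform variables on $[-\frac12,\frac12]$. Hence
\[
d^{-m}F_d(dz)\to H_0(z).
\]
This shows that $\rho(P_d)=O(d)$. By Theorem \ref{thm:main}, it is enough to prove that $s_0(P_d)\sim g_nd^2$.

We first examine $H_g$. As $g\to\infty$ we have $g^{-m/2}H_g(\sqrt g\,z)\to e^{-D^2/2}z^m$, so $g_n$ is finite. The coefficients of $z^{m-1}$ and $z^{m-2}$ in $H_g$ are $0$ and $\binom m2(n/12-g)$, so $g_n\ge n/12>0$. For $g>g_n$ the roots of $H_g$ are real, by Theorem \ref{thm:walsh}. They are also simple. Indeed, if $z_0$ were a root of multiplicity $k\ge2$, then $\varepsilon^{-k/2}H_{g-\varepsilon}(z_0+\sqrt\varepsilon\,u)$ would tend to a nonzero multiple of $e^{D^2/2}u^k$ as $\varepsilon\to0^+$. This limit has nonreal roots, so $H_{g-\varepsilon}$ would have nonreal roots for small $\varepsilon$, a contradiction.

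Now fix $g>0$. Put $s=\lfloor gd^2\rfloor$, $\gamma=s+\tau$, and $Q_d=\widehat{P_d(x+s)}=(1+D)^\gamma\widehat{F_d}$. The map $P\mapsto\widehat P$ sends $x^k$ to $y^k$ plus terms of lower degree, so $d^{-m}\widehat{F_d}(dz)$ also tends to $H_0(z)$. With $D$ now acting on $z$, we obtain
\[
d^{-m}Q_d(dz-\gamma)=\exp\Bigl(\gamma\bigl(\log(1+D/d)-D/d\bigr)\Bigr)\bigl[d^{-m}\widehat{F_d}(dz)\bigr]\longrightarrow H_g(z).
\]
If $g>g_n$, then for large $d$ the roots of $Q_d$ are real and equal to $-\gamma+O(d)$, hence negative. So $s_0(P_d)\le s$. If $g<g_n$, then for large $d$ the polynomial $Q_d$ has nonreal roots. Since $1+D$ preserves real-rootedness, $s_0(P_d)>s$. Thus $s_0(P_d)\sim g_nd^2$.
\end{proof}

\begin{example}
For $n=3,4,5$, put $u=n/12-g$. The polynomials $H_g$ are $z^2+u$, $z^3+3uz$ and $z^4+6uz^2+3u^2-\frac1{24}$, respectively. Hence
\[
a_0(3,d)\sim\frac{d^2}{12},\qquad a_0(4,d)\sim\frac{d^2}{12},\qquad a_0(5,d)\sim\frac{5+\sqrt2}{60}\,d^2.
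\]
For a concrete case, take $n=3$ and $d=5$. Then $\widehat{P^{0,5}}=y^2+11y+31$. A board for $\A_2^{0,5}$ would have $11$ cells and $31$ placements of two rooks, which is impossible. On the other hand $\widehat{P^{1,6}}=(y+7)(y+10)$. So $\A_2^{1,6}$ is represented by two rows of lengths $7$ and $10$ with no common column, and it has $70$ bounded regions. Thus $a_0(3,5)=1$.
\end{example}

\begin{corollary}\label{cor:families}
In each of the following families, the arrangement is represented by a board for all sufficiently large $k$.
\begin{enumerate}
\item The arrangements $\A_k$ of \eqref{eq:Ak}, for any choice of the sets $U_{ij}$.
\item The arrangements $(\beta,x)=u$, where $\beta$ runs over the positive roots of an irreducible crystallographic root system, $u$ runs over the integers with $1-k\le u\le l+k$, and $l\ge1$ is fixed.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first family, for large $k$, increasing $k$ by one replaces $P_\A(t)$ by $P_\A(t+n)$, by Lemma \ref{lem:shift}. In the second it replaces $P_\A(t)$ by $P_\A(t+h)$, where $h$ is the Coxeter number, by a theorem of Yoshinaga \cite{Yos}. Now apply Theorem \ref{thm:main}.
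\end{proof}

\section{Trees}\label{sec:trees}
Below the threshold of Theorem \ref{thm:trunc} there is no board. We now give a substitute that is explicit and valid for every $a$. Fix $n\ge2$, $a\ge0$ and $p,p'\ge1$, and put $d=p+p'$ and $b=a+d$. Call the first $p$ elements of $[b]$ \emph{left positions} and the last $p'$ elements \emph{right positions}.

Consider rooted plane $b$-ary trees with nodes labeled by $[n]$. In such a tree each node has $b$ positions for children, and any of them may be empty. We call the tree a \emph{local search tree of type $(p,p')$} if every node $j$ satisfies two conditions.
\begin{itemize}
\item The first child of $j$ in a left position, if there is one, is smaller than $j$.
\item The last child of $j$ in a right position, if there is one, is larger than $j$.
\end{itemize}
The device of constraining only an extreme child comes from the earlier tree models in \cite{Bernardi,FF}.

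Similarly, consider the rectangular board with $n-1$ rows and with columns indexed by $[n]\times[b]$. A nonattacking placement is \emph{admissible} if two conditions hold for every $j\in[n]$.
\begin{itemize}
\item The first occupied column $(j,l)$ with $l$ a left position, if there is one, has its rook in a row $i<j$.
\item The last occupied column $(j,l)$ with $l$ a right position, if there is one, has its rook in a row $i\ge j$.
\end{itemize}
For $p=p'=1$ these are the trees of \cite{Tewari} and the placements on the skew Ferrers boards considered there.

\begin{theorem}\label{thm:trees}
Let $\A=\A^{a,b}_{n-1}$.
\begin{enumerate}
\item Delete the columns $(n,1)$ and $(1,b)$, and add $t\ge0$ full columns subject to no condition. The number of admissible placements of $n-1$ rooks is then $(-1)^{n-1}\chi_\A(1-t)$.
\item The number of local search trees of type $(p,p')$ is $r(\A)$. The number of those in which position $1$ of node $n$ and position $b$ of node $1$ are both empty is $b(\A)$.
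\end{enumerate}
\end{theorem}

\begin{proof}
We begin by counting all the trees. Work in the ring $\Q[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$. Let $F_i$ be the sum of $\prod_{j\in S}t_j$ over all local search trees with root $i$ and any label set $S\subseteq[n]$. Put $f=1+\sum_iF_i$ and $\langle k\rangle=1+f+\dots+f^{k-1}$, and define
\[
X_i=1+\langle p\rangle\sum_{j\le i}F_j,\qquad Y_i=1+\langle p'\rangle\sum_{j>i}F_j .
\]
Then $X_0=Y_n=1$, $X_n=f^p$ and $Y_0=f^{p'}$. Removing the root of a tree gives $F_i=t_if^aX_{i-1}Y_i$. Using $t_i^2=t_iF_i=0$, we find
\begin{align*}
\frac{X_i}{X_{i-1}}\cdot\frac{Y_{i-1}}{Y_i}
&=\bigl(1+t_if^a\langle p\rangle Y_i\bigr)\bigl(1+t_if^a\langle p'\rangle X_{i-1}\bigr)\\
&=1+t_if^a\bigl(\langle p\rangle+\langle p'\rangle+\langle p\rangle\langle p'\rangle(f-1)\bigr)=1+t_if^a\langle d\rangle .
\end{align*}
The product over $i$ telescopes to $f^d=\exp(\theta f^a\langle d\rangle)$, where $\theta=t_1+\dots+t_n$. So $u=\log f$ satisfies
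\[
u=\theta\,\psi(u),\qquad\psi(u)=\frac1d\sum_{j=0}^{d-1}e^{(a+j)u}.
\]
This equation has only one nilpotent solution, namely its formal power series solution evaluated at $\theta$. By Lagrange inversion, the coefficient of $t_1\cdots t_n$ in $f=e^u$ is $(n-1)!\,[u^{n-1}]\,e^u\psi(u)^n$. By \eqref{eq:PS}, this equals $P^{a,b}(2)=r(\A)$.

Next we use Tewari's bijection $\Psi$ from placements of $n-1$ rooks to $b$-ary trees \cite[Section 4]{Tewari}, which adapts a bijection of E\u{g}ecio\u{g}lu--Remmel \cite{ER}. For a rook in row $i$ and column $(j,l)$, draw an edge from $i$ to $j$ with label $l$. Let $c_1<\dots<c_r$ be the maxima of the cycles of the resulting digraph, and put $c_{r+1}=n$. For each $h\le r$, replace the original edge leaving $c_h$ by an edge leaving $c_{h+1}$, with the same head and label. Finally, read an edge from $i$ to $j$ with label $l$ as saying that $i$ is the child of $j$ in position $l$.

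For each replaced edge, both the old tail and the new tail are at least as large as the head. Hence column $(j,l)$ is empty exactly when position $l$ of node $j$ is empty. Moreover, the column has a rook in a row $i<j$ exactly when the position holds a child smaller than $j$. So $\Psi$ matches admissible placements with local search trees.

Let $N_a(t)$ be the number of placements in (1). Sorting them by the number of rooks in the added columns shows that $N_a$ is a polynomial. The $an$ columns in middle positions are subject to no condition, so $N_a(t)=N_0(t+an)$. The columns $(n,l)$ with $l$ a left position and $(1,l)$ with $l$ a right position are not constrained either, because every row $i$ satisfies $1\le i<n$. So two added columns can take the place of the two deleted ones, and $N_a(2)$ counts all admissible placements. Therefore
\[
N_0(2+an)=N_a(2)=P^{a,a+d}(2)=P^{0,d}(2+an)\qquad\text{for all }a\ge0.
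\]
It follows that $N_0=P^{0,d}$, and then that $N_a=P^{a,b}$. This proves (1). Setting $t=0$ and applying $\Psi$ gives the remaining part of (2).
\end{proof}

\section{Chromatic polynomials and the $\alpha+n$ conjecture}\label{sec:chrom}
The passage from boards to graphs is due to Goldman--Joichi--White \cite{GJW3}. Given $B\subseteq[m]\times[N]$, let $G$ be the graph whose vertices are the $m$ rows and the $N$ columns. Any two rows are adjacent, any two columns are adjacent, and row $i$ is adjacent to column $j$ when $(i,j)\notin B$. Thus $G$ is the complement of a bipartite graph.

To color $G$ properly with $x$ colors, first color the columns, in $(x)_N$ ways. The rows that reuse these colors form a nonattacking placement on $B$, and the other rows receive distinct new colors. The chromatic polynomial of $G$ is therefore
\begin{equation}\label{eq:chrom}
(x)_N\sum_kr_k(B)\,(x-N)_{m-k}=(x)_N\,R(x-N,B).
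\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:chrom}]
By Theorem \ref{thm:main}, there are an integer $s$ and a board $B$ with $R(x,B)=P(x+s)$. For every large $n$ we have $B\subseteq[m]\times[N]$ with $N=n+s$. Then \eqref{eq:chrom} equals $(x)_N\,P(x-n)$. For the last assertion, take $P$ to be the minimal polynomial of $\alpha$.
\end{proof}

\begin{corollary}\label{cor:galois}
Every finite Galois extension of $\Q$ is the splitting field of a chromatic polynomial.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:chrom} to the minimal polynomial of an algebraic integer that generates the extension.
\end{proof}

Cameron--Morgan \cite{CM} anticipated that the $\alpha+n$ conjecture would have such a consequence for Galois groups. In particular, every finite abelian group is the Galois group of a chromatic polynomial. The case of cyclic groups of odd order greater than $5$ is a problem of Morgan, listed as open in \cite{CZ}.

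\section{Final remarks}\label{sec:final}
We end with three questions that our methods do not settle.
\begin{enumerate}
\item The proof of Theorem \ref{thm:main} is constructive, but the constant $C_m$ that it yields grows very quickly with $m$. As a result, we cannot decide whether $a_0(n,d)$ remains bounded when $d\ge3$ is fixed and $n\to\infty$. The lower bound in Theorem \ref{thm:trunc} does remain bounded.
\item Example \ref{ex:linear} shows that the Heilmann--Lieb condition is not sufficient for general polynomials. Is it sufficient for truncated affine arrangements? In other words, is $\A^{a,b}_{n-1}$ represented by a board whenever $\widehat{P^{a,b}}$ has only real nonpositive roots?
\item Our construction starts from columns of all $2^m-1$ possible shapes, so the resulting boards are in general not skew Ferrers boards. Which truncated affine arrangements with $|b-a|\ge3$ are represented by skew Ferrers boards?
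\end{enumerate}

\end{document}
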